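\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\newtheorem{question}[lemma]{Question}
\numberwithin{equation}{section}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\coker}{coker}

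\title{Ampleness on blow-ups at general points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $L$ be a very ample divisor on a complex projective manifold $X$ of dimension $n\geq 2$. We show that $L-E_1-\ldots-E_k$ is ample on the blow-up of any number $k<L^n$ of general points. The only exceptions are the manifolds covered by lines and the quadratic Veronese embeddings.
\end{abstract}

\maketitle

\section{Introduction}

The ample cone of a blow-up at many points is rarely known, even when the points are general. A basic case of the problem is to decide how many points can be subtracted from a given polarization, each with multiplicity one, before ampleness is lost.

Let $X$ be a complex projective manifold of dimension $n\geq 2$ and let $L$ be a very ample divisor on $X$. For a tuple $p=(p_1,\ldots,p_k)$ of distinct points, let $\pi:X_p\to X$ be their blow-up, with exceptional divisors $E_i$, and put
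\[L_p\coloneqq\pi^*L-E_1-\ldots-E_k.\]
Three obstructions to the ampleness of $L_p$ are visible at once. The self-intersection $L_p^n=L^n-k$ must be positive, no line (a curve of $L$-degree one) may pass through one of the points, and no conic may pass through two of them. We prove that for general points there are no others.

\begin{theorem}[\ref{prop:few}, \ref{prop:large}, \ref{prop:small}]\label{thm:main}
Let $k\geq 1$ and let $p\in X^k$ be general. Then $L_p$ is ample if and only if the following conditions hold:
\begin{enumerate}
\item $k<L^n$.
\item $X$ is not covered by lines.
\item If $(X,L)\simeq(\PP^n,\cO(2))$, then $k=1$.
\end{enumerate}
\end{theorem}

\noindent Earlier work has mostly concerned multiples $L=mH$. Xu \cite{Xu} treated the plane, and K\"uchle \cite{Ku} treated all surfaces for $m\geq 3$, with $H$ only assumed ample. Projective spaces of higher dimension are studied in \cite{Ang,Bal}. The recent theorem of \cite{OAI}, in the effective form of \cite[Theorem 1]{LU}, says that the Seshadri constant of a very ample $H$ at more than $2^nH^n$ very general points is maximal (more than $3^n$ points are needed for $(\PP^n,\cO(1))$). This implies Theorem \ref{thm:main} for $L=mH$ with $m\geq3$ (resp.~$m\geq 4$). It does not apply to $m=2$, nor to primitive $L$, since fewer than $L^n$ points are then always below its threshold. These are also the only cases in which exceptions occur.

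\begin{corollary}
Assume that $X$ is not uniruled, or that $L$ is a sum of two very ample divisors and $(X,L)\not\simeq(\PP^n,\cO(2))$. Then for general $p$ the divisor $L_p$ is ample if and only if $L_p^n>0$.
\end{corollary}

\noindent The proof of Theorem \ref{thm:main} begins, as in Nagata's work \cite{Nag}, by moving the points onto a curve section $C$ of $X$. Then $L_p$ is semiample, and a curve that it contracts lies on a surface section $S\supset C$. When $n=2$ one can rule out such curves with Abel's theorem. For $n>2$ the surface $S$ depends on $n-2$ parameters. It may vary with the points, and it may be singular.

If the codimension of $X$ in its embedding by $|L|$ is at least $n-1$, then the points have more moduli than $S$, and a dimension count in the Jacobian of $C$ forces $S$ to be very special. In smaller codimension that count fails. We then combine first order deformations of the contracted curve, with \emph{polynomial} coefficients, into a rational differential whose residues do not add up to zero. The differentiation of a family of curves with multiple points goes back to \cite{EL} and \cite{Xu}. Our Hilbert function estimates are in the spirit of Green's work on Noether--Lefschetz loci \cite{Gr}, and the way in which the generality of the center of a projection bounds the length of a module is that of \cite{BE}.
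\smallskip

The last section is a short discussion of consequences and of the hypotheses.

\section{Null curves}

\subsection{Preliminaries}
We work over $\CC$. Embed $X$ in $\PP^{n+c}$ by the complete linear series $|L|$ and put $d\coloneqq L^n$. Since $(\PP^n,\cO(1))$ is covered by lines, we may assume that $c\geq 1$. Denote by $g$ the genus of a smooth curve section of $X$.

\begin{definition}
Say that $(A_k)$ holds if $L_p$ is ample for general $p\in X^k$. By the openness of ampleness, it is equivalent to ask that $L_p$ be ample for one tuple of distinct points. A {\bf null curve} for $p$ is an irreducible curve $D\subset X$ such that
\[\deg D=\sum_{i=1}^k\mult_{p_i}D.\]
\end{definition}

\noindent The strict transform of a null curve has $L_p$-degree zero. The conditions of Theorem \ref{thm:main} are clearly necessary. For their sufficiency we use the following setup throughout Sections 2--4:
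\begin{equation}\label{eq:setup}
(A_k)\text{ fails for some }k<d,\text{ and }k\geq 1\text{ is minimal with this property.}
\end{equation}
We must show that either $k=1$ and $X$ is covered by lines, or $k=2$ and $(X,L)\simeq(\PP^n,\cO(2))$.

We will use the optimal form of the Miyaoka--Mori theorem.

\begin{theorem}[{\cite[Theorem 1.1]{JLR}}]\label{thm:bb}
Let $Y$ be a projective manifold, $A$ a nef divisor, and $B\subset Y$ an irreducible curve with $K_Y\cdot B<0$. Then every point of $B$ lies on a rational curve $R$ with
\[A\cdot R\leq(\dim Y+1)\frac{A\cdot B}{-K_Y\cdot B}.\]
\end{theorem}

The next lemma is standard.

\begin{lemma}\label{lem:rho}
Let $A$ be an ample divisor on a projective manifold $Y$, and let $y\in Y$. Assume that every curve through $y$ has $A$-degree at least $2$, and that a general point of $Y$ is joined to $y$ by a rational curve of $A$-degree $2$. Then $Y$ has Picard number one.
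\end{lemma}
\begin{proof}
An effective $1$-cycle of degree $2$ through $y$ is irreducible and reduced. Thus $Y$ is covered by a complete irreducible family of irreducible rational curves through $y$. Any irreducible curve $B\subset Y$ is covered by the members of a complete one-parameter subfamily. The normalization of the total space of this subfamily is a $\PP^1$-bundle over a smooth curve (\cite[II.2.8]{Kol}). It has Picard number two, and it contains a curve that is contracted to $y$. Hence $B$ is numerically proportional to the members of the family.
\end{proof}

\subsection{Points on linear sections}

\begin{lemma}\label{lem:curve}
Let $\Pi$ be a linear space of dimension $c+1$ such that the scheme $C=X\cap\Pi$ is a smooth curve. Let $p_1,\ldots,p_k\in C$ be distinct. Then
\begin{enumerate}
\item There is a null curve for $p$.
\item Every null curve $D$ spans together with $\Pi$ a linear space $\Pi'$ of dimension $c+2$. The hyperplane $\Pi\subset\Pi'$ meets $D$ only at the points $p_i$, with local intersection numbers $\mult_{p_i}D$.
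\item The scheme $S=X\cap\Pi'$ is a normal irreducible surface, smooth along $C$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The linear forms that vanish on $\Pi$ define sections of $L_p$. Their common zero locus is the strict transform of $C$, which is irreducible and has $L_p$-degree $d-k>0$. A line bundle that is ample on its base locus is semiample by the Zariski--Fujita theorem (\cite[Remark 2.1.32]{L}). Since $(A_k)$ fails, $L_p$ is not ample, so it has degree zero on some irreducible curve. This curve is not contained in any $E_i$, and its image in $X$ is null.

(2) We have $D\neq C$, so there is a point $x\in D\setminus\Pi$. By B\'ezout's theorem every hyperplane through $\Pi$ and $x$ contains $D$. Thus $D\subset\Pi'=\langle\Pi,x\rangle$. The local intersection numbers of $D$ with $\Pi$ add up to $\deg D$, and the one at $p_i$ is at least $\mult_{p_i}D$.

(3) The hyperplane section $C$ of $S$ is a smooth curve. Hence $S$ is a connected local complete intersection surface that is smooth along $C$. Its singular locus misses a hyperplane, so it is finite. Therefore $S$ is normal.
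\end{proof}

Now let $\Lambda$ be a general linear space of dimension $c$. It meets $X$ transversally in a set $\Gamma$ of $d$ points, any $c+1$ of which are linearly independent (\cite[p.~109]{ACGH}).

\begin{remark}\label{rmk:general}
If $j\leq c+1$ and $U\subset X^j$ is a dense open subset, then for general $\Lambda$ all $j$-tuples of distinct points of $\Gamma$ lie in $U$. Conversely, a general $j$-tuple lies on a general $\Lambda$. (The pairs formed by an independent $j$-tuple and a $c$-plane through it are parameterized by a Grassmann bundle over an open subset of $X^j$. It is irreducible of dimension $(c+1)n$, which is the dimension of the Grassmannian of $c$-planes.)
\end{remark}

\begin{lemma}\label{lem:components}
Let $p$ be a $k$-tuple of distinct points of $\Gamma$. Then $p$ has a null curve $D$, and $D$ is a component of a reducible curve section of $X$ that contains $\Gamma$. Each component $D'$ of this section meets $\Lambda$ transversally in $\deg D'$ points, and
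\[\deg D'\geq\min\{k,c+2\}.\]
\end{lemma}
\begin{proof}
The general $\Lambda$ lies in a space $\Pi$ as in Lemma \ref{lem:curve}, so $D$ exists. As in the proof of that lemma, $D$ lies in a linear space $\Pi_0\supset\Lambda$ of dimension $c+1$. Since $\Lambda$ is transverse to $X$, the scheme $X\cap\Pi_0$ is a curve of degree $d$ that is smooth and transverse to $\Lambda$ at the points of $\Gamma$. In particular $\deg D\leq k<d$, so there is another component. A component $D'$ is null for the $\deg D'$ points of $D'\cap\Lambda$. The inequality follows from Remark \ref{rmk:general} and the minimality of $k$.
\end{proof}

\subsection{The exceptions}

\begin{proposition}\label{prop:few}
Assume \eqref{eq:setup} and $k\leq c+1$. Then either $k=1$ and $X$ is covered by lines, or $k=2$ and $(X,L)\simeq(\PP^n,\cO(2))$.
\end{proposition}
\begin{proof}
The curve $D$ of Lemma \ref{lem:components} has degree $k$. It contains $k$ independent points of $\Lambda$ and it is not contained in $\Lambda$, so it spans a $\PP^k$. Thus $k$ general points of $X$ lie on a rational normal curve $D\subset X$ of degree $k$. This settles the case $k=1$.

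Let $k\geq 2$. Let $Y$ be the blow-up of $k-2$ general points $p'$ and put $A\coloneqq L_{p'}$. By $(A_{k-2})$ the divisor $A$ is ample. By $(A_{k-1})$ every curve through a general point of $Y$ has $A$-degree at least $2$. The strict transform of $D$ has $A$-degree $2$ and passes through two general points. By Lemma \ref{lem:rho} the Picard number of $Y$ is one. Hence $k=2$ and $Y=X$.

The conic $D$ is very free, so $-K_X\cdot D\geq n+1$. Since the Picard number is one, $-K_X\cdot R\geq n+1$ for every curve $R$ through a general point. This characterizes $\PP^n$ among uniruled manifolds by \cite[Corollary 0.4]{CMSB}. The least degree of a curve through a general point is $2$, so $L=\cO(2)$.
\end{proof}

\subsection{Families of null curves}\label{sec:family}
It remains to exclude $k\geq c+2$, which we assume from now on. In particular $(A_1)$ and $(A_2)$ hold. Thus there is no line through a general point of $X$, and no conic through two general points. The curve section of Lemma \ref{lem:components} has at least two components, whence
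\begin{equation}\label{eq:degree}
d\geq 2c+4.
\end{equation}

Let $\cP$ be the smooth irreducible variety that parameterizes the data $(\Pi,p_1,\ldots,p_k)$ of Lemma \ref{lem:curve}. Every point of $\cP$ carries a null curve, and the curves on $X$ fall into countably many bounded families. So there are an irreducible variety $T$, a dominant morphism $T\to\cP$, and a family of curves $D_t\subset X$ such that $D_t$ is null for the tuple $p(t)$. We denote by $\Pi_t\subset\Pi'_t$ and $S_t$ the corresponding linear spaces and surface. After replacing $T$ by an \'etale cover of a dense open subset, we may assume the following:
\begin{enumerate}
\item[(a)] The morphism $T\to\cP$ is smooth.
\item[(b)] The normalizations of the $D_t$ form a smooth family, in which the points lying over the $p_i(t)$ are given by sections.
\item[(c)] The numbers $m_i\coloneqq\mult_{p_i(t)}D_t$ and $\mu\coloneqq\max_{x\in S_t}\dim T_xS_t-2$ do not depend on $t$.
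\end{enumerate}
Number the points so that $m_i>0$ precisely when $i\leq j$. For general $t$, any $c+1$ of the points $p_i(t)$ are general in $X$. Since $(A_{c+1})$ holds, we get
\begin{equation}\label{eq:j}
j\geq c+2.
\end{equation}

\section{Large codimension}

We keep the assumptions and the notation of \S\ref{sec:family}.

\begin{lemma}\label{lem:abel}
Assume that $c\geq n-1$, and let $\Pi$ be general. Then there is $t\in T$ with $\Pi_t=\Pi$ such that the irregularity $q$ of the minimal resolution $\widetilde S_t$ of $S_t$ satisfies $g-q\leq n-2$.
\end{lemma}
\begin{proof}
Let $T'$ be a component of $\{t\in T\mid \Pi_t=\Pi\}$. It dominates $C^k$ by (a). Consider the morphisms
\[u:T'\to\PP^{n-2},\quad t\mapsto\Pi_t'\qquad\text{ and }\qquad\alpha:T'\to\Pic(C),\quad t\mapsto\cO_C\Bigl(\sum_im_ip_i(t)\Bigr).\]
Shrink $T'$ so that $du$ has constant rank. Let $B_t$ be the image of $\Pic^0(\widetilde S_t)\to\Pic^0(C)$. By Lemma \ref{lem:curve}, the class $\alpha(t)$ is the restriction to $C$ of the strict transform of $D_t$ in $\widetilde S_t$. Along a component of a fiber of $u$ the surface is fixed, and the general strict transforms are algebraically equivalent. Hence $d\alpha$ maps $\ker du_t$ into the Lie algebra of $B_t$.

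An abelian variety has countably many abelian subvarieties. For each of them, the condition that $d\alpha(\ker du_t)$ be contained in its Lie algebra is closed on $T'$. Therefore there is $t_0\in T'$ such that $B\coloneqq B_{t_0}$ satisfies this condition at every point of $T'$. The induced map $T'\to\Pic(C)/B$ then has rank at most $n-2$.

On the other hand, the transpose of the differential of $C^j\to\Pic(C)/B$ evaluates a $(g-\dim B)$-dimensional space of $1$-forms on $C$ at $p_1,\ldots,p_j$, up to the nonzero factors $m_i$. At general points it has rank $\min\{j,g-\dim B\}$. Since $j>n-2$ by \eqref{eq:j}, we obtain $g-q(\widetilde S_{t_0})\leq g-\dim B\leq n-2$.
\end{proof}

\begin{proposition}\label{prop:large}
Assume \eqref{eq:setup} and $c\geq n-1$. Then $k\leq c+1$.
\end{proposition}
\begin{proof}
Assume that $k\geq c+2$. By \eqref{eq:degree} we have $d\geq 2n+2$. A general curve section $C$ is not contained in the union of the lines of $X$. Theorem \ref{thm:bb} gives $(n-1)d-(2g-2)=-K_X\cdot C\leq(n+1)d/2$, that is
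\begin{equation}\label{eq:genus}
2g-2\geq\frac{(n-3)d}2.
\end{equation}
Let $\widetilde S$ be the surface given by Lemma \ref{lem:abel}. Denote its canonical divisor by $K$, and the pullback of $L$ again by $L$. Then $L\sim C$ is nef and big. We reach a contradiction in each of three cases.
\smallskip

\noindent\textit{The case $p_g(\widetilde S)>0$.} By Kawamata--Viehweg vanishing, the image of $H^0(K+L)\to H^0(K_C)$ has dimension $g-q$. Dividing a canonical form by a power of the equation of $C$, we find $a\geq 0$ and a section of $K-aL$ that does not vanish identically on $C$. Multiply it by the forms of degree $a+1$. Since $C$ spans $\Pi$, this shows that $g-q\geq c+2>n-2$.
\smallskip

\noindent\textit{The case $p_g(\widetilde S)=0$ and $\kappa(\widetilde S)\geq 0$.} Here $\chi(\cO_{\widetilde S})\geq 0$, so $q\leq 1$ and $g\leq n-1$. From $K\cdot C\geq 0$ we get $d\leq 2g-2\leq 2n-4$.
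\smallskip

\noindent\textit{The case $\kappa(\widetilde S)=-\infty$.} Contract successively all $(-1)$-curves of $L$-degree zero. This does not change $d$, $g$, or $q$. If $K+L$ is not nef on the resulting surface, then it is negative on a $K$-negative extremal ray, which cannot be spanned by a $(-1)$-curve. So the surface is either $\PP^2$ with $d\leq 4$, or a $\PP^1$-bundle whose fibers have $L$-degree one. The first is excluded by $d\geq 6$. In the second case every point of $C$ lies on a line of $X$. Thus $K+L$ is nef, and
\[0\leq(K+L)^2=K^2+4g-4-d.\]

If $q\geq 1$, then $K^2\leq 8-8q$. Together with $g\leq n-2+q$ this gives $d\leq 4(n-1-q)$. In particular $n\geq 5$ and $d\geq 12$. It also gives
\[2g-2\leq 2(n-3)+2q\leq 4(n-2)-\frac d2.\]
Comparing with \eqref{eq:genus} we obtain $d\leq 8$, a contradiction.

If $q=0$, then $g\leq n-2$ and $d\leq 4g+5$, because $K^2\leq 9$. For $n=2$ this says that $d\leq 5$. For $n\geq 4$, inequality \eqref{eq:genus} gives $d\leq 4$. For $n=3$ it gives $g=1$. A polarized threefold of sectional genus one is a scroll over an elliptic curve or a del Pezzo threefold, and the only del Pezzo threefold of degree at least $8$ is $(\PP^3,\cO(2))$. See \cite[(12.3) and (8.11)]{Fuj}. These violate $(A_1)$ and $(A_2)$ respectively.
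\end{proof}

\section{Small codimension}

We keep the setting of \S\ref{sec:family}, and now assume that $c\leq n-2$. By the Barth--Larsen theorems (\cite[\S3.2]{L}) we have $H^1(X,\cO_X)=0$ and $\Pic(X)=\mathbb ZL$. Define $e\in\mathbb Z$ by
\[K_X+(n-1)L\sim eL.\]
We bound $e$ from above using the deformations of $D_t$, and from below using the absence of lines and conics.

\subsection{Singularities of the surface section}

\begin{lemma}\label{lem:corank}
We have $\mu(\mu+2)\leq n$. If equality holds, then for general $\Pi$ only finitely many spaces $\Pi'_t$ occur with $\Pi_t=\Pi$.
\end{lemma}
\begin{proof}
Assume that $\mu>0$. A point $x\in S_t$ with $\dim T_xS_t=\mu+2$ lies outside $\Pi_t$, and the embedded tangent space to $X$ at $x$ meets $\Pi_t$ in dimension at least $\mu+1$. The $n$-planes in $\PP^{n+c}$ that meet a given $(c+1)$-plane in this way form a Schubert variety of codimension $\mu(\mu+2)$. By Kleiman transversality for the Gauss map, for general $\Pi$ the set of such points $x$ is empty or of dimension $n-\mu(\mu+2)$. Finally, note that $\Pi'_t=\langle\Pi,x\rangle$.
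\end{proof}

\subsection{Deformations with polynomial coefficients}
Fix a general $t\in T$ and drop it from the notation. Let $\nu:\widetilde D\to X$ be the normalization of $D$. We call the points of $\widetilde D$ over $p_l$ the \emph{branches} at $p_l$. Put $r\coloneqq c+2$. The points $p_1,\ldots,p_r$ span $\Pi$, and they lie on $D$ by \eqref{eq:j}. Choose homogeneous coordinates $x_1,\ldots,x_r,z,w_1,\ldots,w_{n-2}$ such that
\[\Pi'=\{w=0\}\quad\text{ and }\quad\Pi=\{w=z=0\},\]
and such that $p_i$ is the coordinate point where $x_i\neq0$ for $i\leq r$. Put $R\coloneqq\CC[x_1,\ldots,x_r,z]$.

Let $\cN$ be the quotient of $\nu^*T_X$ by the saturation of $T_{\widetilde D}$. The differentials of the $w$'s induce a map
\[\psi:\cN\to\nu^*L^{\oplus(n-2)}\]
that is surjective over the smooth locus of $S$. Its kernel $\cN_S$ is a line bundle. The zeroth Fitting ideal of its cokernel defines an effective divisor $Z$ on $\widetilde D$, disjoint from the branches. We have $\det\cN=\cN_S\otimes\nu^*L^{\otimes(n-2)}(-Z)$. The natural map $\det\cN\otimes\nu^*\omega_X\to\omega_{\widetilde D}$ therefore reads
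\begin{equation}\label{eq:contraction}
\Omega:\cN_S\otimes\nu^*L^{\otimes(e-1)}(-Z)\to\omega_{\widetilde D}.
\end{equation}
Over the smooth locus of $S$, where $\omega_S\simeq L^{\otimes(e-1)}$, this is the contraction of $2$-forms on $S$ with normal vectors.

By Lemma \ref{lem:curve}.(2), the order of $z$ at a branch $b$ is the multiplicity of that branch. In particular its tangent line is transverse to $C$ in $S$. If $b$ is a branch at $p_l$, this identifies the fiber $\cN_S(b)$ with $T_{p_l}C$.

A tangent vector $\tau$ to $T$ at $t$ determines a section $\sigma_\tau\in H^0(\cN)$. By (b), its value at every branch at $p_l$ is the image of the velocity of $p_l$. The vector $\tau$ also moves $\Pi'$ to $\{w=\varepsilon A_\tau\}$ for some $A_\tau\in R_1^{\oplus(n-2)}$, and
\[\psi(\sigma_\tau)=\nu^*A_\tau.\]
Let $M\subset R^{\oplus(n-2)}$ be the graded submodule generated by all the $A_\tau$, and let $G$ be the quotient. By (a), every first order deformation of $\Pi$ comes from some $\tau$. Hence $A_\tau|_{z=0}$ can be any vector of linear forms in $x$. It follows that $z:G_m\to G_{m+1}$ is surjective for all $m\geq 0$. Let $h$ be the eventual value of $\dim G_m$, and let $G'\subset G$ be the kernel of $z$. Since $\dim G_0=n-2$, we have
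\begin{equation}\label{eq:lengths}
\dim_{\CC} G'=n-2-h\quad\text{ and }\quad\dim_{\CC} G/(z-1)G=h.
\end{equation}
The first of these numbers controls the cost of making a deformation tangent to $S$. The second controls the cost of removing the poles along $Z$.

\begin{lemma}\label{lem:tangent}
There are integers $a_1,\ldots,a_r\geq 0$ with $\sum_ia_i\leq n-2-h$, and sections $\eta_i$ of $\cN_S\otimes\nu^*L^{\otimes a_i}$, with the following property. At all the branches at $p_l$, the section $\eta_i$ takes one and the same value in $T_{p_l}C\otimes L^{\otimes a_i}(p_l)$. This value is nonzero for $l=i$, and zero for $l>r$. If $\mu(\mu+2)=n$, then we may assume that it is zero for all $l\neq i$.
\end{lemma}
\begin{proof}
For $l\leq r$ use (a) to choose $\tau_l$ that fixes $\Pi$, moves $p_l$ along $C$ with velocity $t_l\neq 0$, and fixes all the other points. Then $A_{\tau_l}=zv_l$ for some $v_l\in\CC^{n-2}$. Thus $v_l\in G'_0$.

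Let $a_i$ be the least $m$ for which there are $\varphi_1,\ldots,\varphi_r\in R_m$ with
\[\sum_l\varphi_lv_l\in M\quad\text{ and }\quad\varphi_i(p_i)\neq 0,\]
and $a_i=\infty$ if there is no such $m$. For $m<a_i$, the rule $\sum_l\varphi_lv_l\mapsto\varphi_i(p_i)$ is a well-defined linear functional on the subspace $\sum_lR_mv_l$ of $G'_m$. Evaluating on the elements $x_l^mv_l$ we see that these functionals are independent. So $\dim G'_m\geq\#\{i\mid a_i>m\}$. Summing over $m$ and using \eqref{eq:lengths} gives $\sum_ia_i\leq n-2-h$.

For $m=a_i$ write $\sum_l\varphi_lv_l=\sum_\tau\chi_\tau A_\tau$ with $\chi_\tau\in R_{a_i-1}$, and put
\[\eta_i\coloneqq\sum_l\varphi_l\sigma_{\tau_l}-z\sum_\tau\chi_\tau\sigma_\tau.\]
Then $\psi(\eta_i)=0$. Since $z$ vanishes at the branches, the value of $\eta_i$ over $p_l$ is $\varphi_l(p_l)t_l$ for $l\leq r$, and zero for $l>r$.

If $\mu(\mu+2)=n$, then all $v_l$ vanish by Lemma \ref{lem:corank}. In this case $a_i=0$ and we take $\eta_i=\sigma_{\tau_i}$.
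\end{proof}

\begin{lemma}\label{lem:poles}
There are integers $s_1,\ldots,s_r\geq 0$ with $\sum_is_i\leq h+\mu(r-1)$, and forms $\theta_i\in R_{s_i}$ such that $\theta_i(p_i)\neq 0$ and $\nu^*\theta_i$ vanishes on the divisor $Z$.
\end{lemma}
\begin{proof}
We work on $\Pi'\setminus\Pi=\{z=1\}$, with coordinate ring $\CC[x]$. Let $Q$ be the quotient of $\cO_{S\setminus C}^{\oplus(n-2)}$ by the image of $dw:T_X|_{S\setminus C}\to\cO_{S\setminus C}^{\oplus(n-2)}$ and by the $A_\tau$. It is a quotient of $G/(z-1)G$, so its length is at most $h$. At every point it is generated by $\mu$ elements. Having finite length, it is generated by $\mu$ elements over $\CC[x]$. Thus $Q$ has a filtration with at most $\mu$ nonzero cyclic quotients $\CC[x]/I_\beta$. Their lengths $h_\beta$ add up to at most $h$, and $\prod_\beta I_\beta$ is contained in the zeroth Fitting ideal of $Q$. Since the $\nu^*A_\tau$ lie in the image of $\psi$, we have $\nu^*Q=\coker\psi$. Hence every element of $\prod_\beta I_\beta$ vanishes on $Z$.

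Let $s_{\beta,i}\geq 1$ be the least degree of a polynomial in $I_\beta$ whose top degree form does not vanish at $p_i$. For $1\leq m<s_{\beta,i}$, evaluation at $p_i$ kills the degree $m$ part of the ideal of top degree forms of $I_\beta$. That ideal has colength $h_\beta$, and evaluations at $p_1,\ldots,p_r$ are independent in every positive degree. Therefore
\[h_\beta\geq 1+\sum_{i=1}^r(s_{\beta,i}-1).\]
Put $s_i\coloneqq\sum_\beta s_{\beta,i}$, and let $\theta_i$ be the homogenization of the product of the corresponding polynomials. If $Q=0$, this means that $\theta_i=1$.
\end{proof}

\subsection{Residues}

\begin{proposition}\label{prop:residue}
We have
\[e\leq\mu+\frac{n-2-\mu}{c+2}.\]
The inequality is strict if $\mu(\mu+2)=n$.
\end{proposition}
\begin{proof}
By the two lemmas above, there is $i\leq r$ such that $a_i+s_i$ is at most the right hand side. Put $f\coloneqq e-a_i-s_i$. If the proposition fails, then either $f\geq 1$, or $f=0$ and $\mu(\mu+2)=n$. The section $x_i^f\theta_i\eta_i$ of $\cN_S\otimes\nu^*L^{\otimes e}$ vanishes on $Z$. By \eqref{eq:contraction},
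\[\omega\coloneqq\Omega\Bigl(\frac{x_i^f\theta_i}{z}\,\eta_i\Bigr)\]
is a rational differential on $\widetilde D$ that is regular away from the branches.

Fix $l\leq j$ and trivialize $L$ near $p_l$. Choose a function $y$ such that $(y,z)$ are local coordinates on $S$ centered at $p_l$. Near a branch $b$ at $p_l$, represent $\eta_i$ by a vector field $\xi_y\partial_y+\xi_z\partial_z$ along $\nu$ with $\xi_z(b)=0$. By Lemma \ref{lem:tangent} the number $\lambda_l\coloneqq\xi_y(b)$ depends only on $l$. We have
\[\omega=\nu^*(\gamma\, x_i^f\theta_i)\cdot\frac{\xi_y\,dz-\xi_z\,dy}{z},\]
where $\gamma$ is a unit on $S$ at $p_l$, independent of $b$. Since $\ord_by\geq\ord_bz$, the form $dy/z$ has at most a simple pole at $b$, and $\xi_z\,dy/z$ is regular. The orders $\ord_bz$ add up to $m_l$. Hence the residues of $\omega$ at the branches at $p_l$ add up to
\[m_l\,\lambda_l\cdot(\gamma\, x_i^f\theta_i)(p_l).\]
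This is nonzero for $l=i$. For $l\neq i$ it is zero, because either $\lambda_l=0$, or $l\leq r$ and $f\geq 1$. This contradicts the residue theorem.
\end{proof}

\begin{proposition}\label{prop:small}
Assume \eqref{eq:setup} and $c\leq n-2$. Then $k\leq c+1$.
\end{proposition}
\begin{proof}
Assume that $k\geq c+2$. We first check that
\begin{equation}\label{eq:lower}
e\geq 2\quad\text{ and }\quad e\geq\frac{n-2}2.
\end{equation}
The smooth linear sections of $X$ of dimension at least two have irregularity zero, so $h^0(C,L|_C)=c+2$. If $e=1$, then $L|_C=K_C$ and $d=2c+2$. If $e\leq 0$, then $g\leq 1$ and $d\leq c+2$. Both contradict \eqref{eq:degree}.

If $e<(n-2)/2$, then $-K_X=\iota L$ with $\iota\geq(n+1)/2$. Take a rational curve of minimal degree $\delta$ through a general point $x$. We have $\delta\geq 2$. Its deformations through $x$ form an unsplit family, so they sweep out a subvariety of dimension at least $\iota\delta-1\geq n$ by \cite[IV.2.6]{Kol}. Thus $\delta=2$ and these conics cover $X$, against $(A_2)$. This proves \eqref{eq:lower}.

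We now contradict Proposition \ref{prop:residue}, keeping in mind that $\mu(\mu+2)\leq n$.
\smallskip

\noindent\textit{The case $c=1$.} Hypersurfaces of degree at most $n$ are covered by lines, so $e=d-3\geq n-2$. If $n\geq 4$, then $\mu<n-2$ and the proposition gives $e<n-2$. If $n=3$, it gives $e\leq 1$.
\smallskip

\noindent\textit{The case $c\geq 2$.} The proposition gives $e\leq(n-2+3\mu)/4$. If $\mu\leq 1$, this bound is less than $2$ for $n\leq 6$, and less than $(n-2)/2$ for $n\geq 7$. If $\mu\geq 2$, then
\[3\mu\leq\mu(\mu+2)-2\leq n-2,\]
so $e\leq(n-2)/2$. Equality would force $\mu(\mu+2)=n$, and in that case the inequality of the proposition is strict.
\end{proof}

\noindent Propositions \ref{prop:few}, \ref{prop:large}, and \ref{prop:small} prove Theorem \ref{thm:main}.

\section{Seshadri constants and ideal sheaves}

The multipoint Seshadri constant $\varepsilon(L;p)$ is the largest $\varepsilon$ for which $\pi^*L-\varepsilon\sum_iE_i$ is nef. The divisor $L_p$ is ample precisely when $\varepsilon(L;p)>1$. Outside the two exceptional cases, Theorem \ref{thm:main} therefore says that $\varepsilon(L;p)>1$ on a dense Zariski open subset of $X^k$ for every $k<L^n$. At $k=L^n$ very general points the constant equals $1$, as one sees by specializing to a linear section.

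One can also read the theorem as a statement about coherent sheaves. The blow-up $X_p$ is the projectivization of the ideal sheaf $\mathcal I_p$, and $L_p$ is the Serre line bundle of $\mathcal I_p\otimes L$. This sheaf has no sections once $k\geq h^0(X,L)$, yet it stays ample until $k$ reaches $L^n$.

\begin{example}
Let $X\subset\PP^{n+1}$ be any smooth hypersurface of degree $d\geq n+1$. It is not covered by lines, since a free rational curve has anticanonical degree at least $2$. Thus $\mathcal I_p(1)$ is ample for $d-1$ general points, although no hyperplane passes through $n+2$ of them. If instead $d\leq n$, then $\mathcal I_p(1)$ is not ample even for one point.\qed
\end{example}

Very ampleness is used throughout the proof. Characteristic zero is used in several places, notably for the smoothness of $T\to\cP$ and for the nonvanishing of the factors $m_l$ in the residues. We have not treated the following case.

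\begin{question}
For which ample and globally generated divisors $L$ is $L_p$ ample for $L^n-1$ general points?
\end{question}

\end{document}
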